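\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Round annuli]{Round annuli and the non-injective set of a simple holomorphic disc}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine, up to diffeomorphism, all germs that occur as the set of
  non-injective points of a simple holomorphic disc near an interior point.
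  The annuli in the annulus property can be taken to be round, and the sets of
  radii that have to be avoided are precisely the Beurling--Carleson sets.
  For half-annuli they are precisely the closed nowhere dense sets.
  Moreover, the annulus property holds without any boundary condition
  if the boundary curve is rectifiable,
  and it fails in every H\"older class of exponent less than one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

Let $(M,J)$ be a smooth almost complex manifold of dimension $2n$
and $L\subset M$ a totally real submanifold of dimension $n$.
We study holomorphic discs $u:(\D,\partial\D)\ra(M,L)$
in the sense of Gromov \cite{gro85}, that is, solutions of
\[
u_s+J(u)u_t=0,\qquad z=s+it,
\]
that are smooth on the closed unit disc $\D$.
The open unit disc is denoted by $B$.
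A point $z$ is {\bf injective} if $du(z)\neq0$ and $u^{-1}(u(z))=\{z\}$.
The remaining points form a compact set $N(u)\subset\D$,
the {\bf non-injective set}, and $u$ is {\bf simple} if $N(u)$ is nowhere dense.
Local perturbations of $J$ along $u$ have to be made away from $N(u)$,
so one would like to know what this set looks like.

For a simple closed curve it is finite, by Micallef and White \cite{mw95}.
For a disc, double points can accumulate
where the boundary circle passes through an interior sheet.
Zehmisch \cite[Theorem 1.1]{zeh13} proved
that a simple disc nevertheless has the {\bf annulus property}:
every neighbourhood of an interior point contains an annulus of injective points
that winds once around that point.
By \cite[Theorem 1.3]{zeh13} there are corresponding half-annuli at all boundary points
if in addition $u$ is not {\bf self-matching},
i.e.\ if no two disjoint open arcs of immersed points in $\partial\D$ have the same image.
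These annuli come from a covering argument, which does not control their shape.
As to size, it is remarked in \cite[Section 5]{zeh13}
that the accumulation set has area zero.

Other work on discs addresses different parts of the picture.
Kwon--Oh \cite{ko00}, Lazzarini \cite{laz00,laz11} and Perrier \cite{per18}
describe the overlapping sheets of a disc that is not simple.
Ivashkovych \cite{iva25} treats boundary intersections by means of a reflection principle.
For generic $J$ and $n\geq3$ the non-injective set of a somewhere injective disc
is finite \cite{zeh15}.
Here $J$ and $L$ are arbitrary.

Our first result is the optimal form of both theorems of \cite{zeh13} for round annuli.
The {\bf exceptional radii} at $z_0\in\D$ are the elements of the compact set
\[
R(u,z_0):=\big\{|z-z_0|\;\big|\;z\in N(u)\big\}.
\]
If an interval $[r_1,r_2]$ misses $R(u,z_0)$,
then all points of $\D$ with $r_1\leq|z-z_0|\leq r_2$ are injective.
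A compact set $R\subset\R$ is a {\bf Beurling--Carleson set} \cite{beu40,car52}
if $\log^+(1/\dist(\,\cdot\,,R))$ is integrable.
Such a set has measure zero, but it can have Hausdorff dimension one.

\begin{thm}
  \label{thm:radii}
  Let $u:(\D,\partial\D)\ra(M,L)$ be a simple holomorphic disc.
  \begin{itemize}
  \item[(i)]
    If $z_0\in B$ and $\rho<1-|z_0|$,
    then $R(u,z_0)\cap[0,\rho]$ is a Beurling--Carleson set.
    Conversely, every Beurling--Carleson set in $[0,1)$ equals $R(u,0)\cap[0,1)$
    for some simple disc in the standard $\C^2$ with boundary on a Lagrangian torus.
  \item[(ii)]
    If $z_0\in\partial\D$ and $u$ is not self-matching,
    then $R(u,z_0)$ is closed and nowhere dense.
    Conversely, every closed nowhere dense subset of $[0,2]$ equals $R(u,1)$
    for some simple disc in $\C P^1\times\C$ that is not self-matching.
  \end{itemize}
\end{thm}

Behind (i) is a classification of the non-injective set itself.
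It applies at all interior points, critical or not.

\begin{thm}
  \label{thm:germs}
  For a compact set $K\subset\C$ the following are equivalent.
  \begin{itemize}
  \item[(i)]
    The germ of $K$ at $0$ is diffeomorphic to the germ of $N(u)$
    at an interior point, for some simple holomorphic disc $u$ in some $(M,J,L)$.
  \item[(ii)]
    There exist $r>0$ and a smooth embedded arc $\gamma$ through $0$ such that
    \[
    \int_{|z|<r}\frac{ds\,dt}{\dist(z,K)}<\infty
    \qquad\text{and}\qquad
    \sum_{z\in K,\,|z|<r}\dist(z,\gamma)<\infty.
    \]
  \end{itemize}
  In (i) one can always take $M=\C^3$ with a suitable $J$.
\end{thm}

In the standard $\C^2$ we realise those germs in (ii) that are symmetric
under the reflection in $\gamma=\R$,
and hence all germs in (ii) up to enlargement.
We do not decide whether every germ in (ii) occurs in real dimension four.
At boundary points we classify only the radii, not the planar germs.

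Our last result shows that the annulus property
depends neither on the boundary condition nor on smoothness up to the boundary.
For a continuous map on $\D$ that is holomorphic on $B$
we define injective points $z\in B$ as before, with preimages taken in $\D$,
and we call the map simple if they are dense.
{\bf Length} means one-dimensional Hausdorff measure.

\begin{thm}
  \label{thm:rect}
  Let $u:\D\ra M$ be continuous and $J$-holomorphic on $B$.
  If the curve $u|_{\partial\D}$ is rectifiable, then the following are equivalent:
  \begin{itemize}
  \item[(i)] $u$ is simple,
  \item[(ii)] $u$ has the annulus property,
  \item[(iii)] the non-injective points in $B$ form a set of length zero.
  \end{itemize}
  On the other hand, for every $\alpha<1$ there is a simple holomorphic disc
  of class $C^{\alpha}(\D,\C^2)$ without the annulus property.
\end{thm}

The proof of Theorem \ref{thm:rect} combines an almost complex version
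of the theorem of F.\ and M.\ Riesz, which we prove as Theorem \ref{thm:riesz},
with the boundary uniqueness theorem of Ivashkovich and Rosay \cite{ir11}.
The conditions in Theorem \ref{thm:germs} are modelled on the description
of zero sets of smooth analytic functions by Carleson \cite{car52}
and Taylor--Williams \cite{tw71}.

The article is organised as follows.
Section \ref{sec:thin} contains the function theory we need.
In Sections \ref{sec:taylor} and \ref{sec:mixed} we analyse
the intersection of a half-disc with a possibly singular interior sheet,
which gives the first half of Theorem \ref{thm:germs}.
Theorem \ref{thm:radii}(i) is proved in Section \ref{sec:annulus},
the second half of Theorem \ref{thm:germs} in Section \ref{sec:real},
and Theorem \ref{thm:radii}(ii) in Section \ref{sec:half}.
Sections \ref{sec:rect} and \ref{sec:hoelder} contain the proof of Theorem \ref{thm:rect}.

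%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Thin sets\label{sec:thin}}

We write $\Hp$ for the closed upper half-plane,
$\D_r$ for the closed disc of radius $r$ about $0$, and $\D_r^+:=\D_r\cap\Hp$.
For a compact subset $K$ of a Euclidean space let $\cov(K,t)$
be the least number of sets of diameter at most $t$ needed to cover $K$.

\begin{defi}
  The compact set $K$ is {\bf thin} if $\int_0^1\cov(K,t)\,dt<\infty$.
\end{defi}

Closed subsets, finite unions and Lipschitz images of thin sets are thin.
A thin set has length zero, because $\liminf_{t\ra0}t\cov(K,t)=0$.

\begin{lem}
  \label{lem:thin}
  A compact set $K\subset\R$ is thin if and only if it is a Beurling--Carleson set.
  A compact set $K\subset\C$ is thin if and only if $1/\dist(\,\cdot\,,K)$
  is locally integrable.
\end{lem}

\begin{proof}
  For $K\subset\R^d$ the measure $|K_t|$ of the $t$-neighbourhood of $K$
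  is comparable with $t^d\cov(K,t)$.
  By Fubini's theorem $\int_0^1|K_t|\,t^{-d}dt$ is the integral of
  $\log^+(1/\dist)$ if $d=1$, and of $(1/\dist-1)^+$ if $d=2$.
\end{proof}

Taylor and Williams \cite{tw71} proved that a closed set $Z\subset\D$ with
\[
\sum_{z\in Z}(1-|z|)<\infty
\qquad\text{and}\qquad
\int_0^{2\pi}\log\dist(e^{i\theta},Z)\,d\theta>-\infty
\]
is the zero set of a function that is smooth on $\D$ and holomorphic on $B$.
A thin set satisfies the second condition,
since its $t$-neighbourhood meets $\partial\D$ in a set of length $O(t\cov(Z,t))$.
The Riemann map of a smoothly bounded Jordan domain is a diffeomorphism up to the boundary,
so we may use the result in the following form.

\begin{thm}[Taylor--Williams]
  \label{thm:tw}
  Let $\Omega\subset\C P^1$ be a closed domain bounded by a smooth Jordan curve.
  Every thin set $Z\subset\Omega\cap\C$ with $\sum_{z\in Z}\dist(z,\partial\Omega)<\infty$
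  is the zero set of a function that is smooth on $\Omega$ and holomorphic in its interior.
\end{thm}

The converse direction combines Carleson's argument \cite{car52}
with the similarity principle.
Note that no boundary condition is imposed.

\begin{lem}
  \label{lem:linear}
  Let $V$ be a Lipschitz map from $\D_1^+$ to a real vector space,
  and let $I$ be a Lipschitz family of complex structures on that space,
  parametrised by $\D_1^+$.
  Suppose that $|V_s+IV_t|\leq C|V|$ almost everywhere,
  and that $V$ does not vanish identically near $0$.
  Then for small $r$ the set $Z:=V^{-1}(0)\cap\D_r^+$ is thin and $\sum_{z\in Z}\im z<\infty$.
\end{lem}

\begin{proof}
  We may assume $I(0)=i$.
  The matrix $G:=\frac12(1-iI)$ is Lipschitz, invertible near $0$, and satisfies $GI=iG$.
  Hence $W:=GV$ satisfies $|W_{\bar z}|\leq C'|W|$ near $0$.
  So $W_{\bar z}=AW$ for a bounded measurable complex matrix $A$, which we extend by zero.
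  The Cauchy transform $T$ on $\D_{\delta}$ has norm $O(\delta)$ on $L^{\infty}$.
  For small $\delta$ the equation $\Phi=1+T(A\Phi)$ therefore has a solution
  uniformly close to the identity matrix.
  It is of class $W^{1,p}$ for all finite $p$ and solves $\Phi_{\bar z}=A\Phi$.
  Thus $f:=\Phi^{-1}W$ is continuous on $\D_{\delta}^+$, holomorphic in the interior,
  and $|f|$ is comparable with $|V|$.

  Put $Y:=V^{-1}(0)$, which we may assume to be non-empty.
  Then $|f|\leq C''\dist(\,\cdot\,,Y)$,
  and some component of $f$ is a non-zero bounded holomorphic function.
  Such a function satisfies the Blaschke condition,
  and the logarithm of its modulus is integrable on the boundary.
  Consequently
  \begin{equation}
    \label{eq:jensen}
    \sum_{z\in Y\cap\D^+_{\delta/2}}\im z<\infty,
    \qquad
    \int_{-\delta/2}^{\delta/2}\log\dist(x,Y)\,dx>-\infty.
  \end{equation}

  Let $r\leq\delta/4$ and $t<\delta/4$.
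  Denote by $\mu(t)$ the number of points of $Z$ with $\im z>t$.
  Among the real parts of the other points of $Z$ choose a maximal $t$-separated set.
  The open intervals of length $t$ centred at its elements are disjoint and lie in
  $X_t:=\{x\in[-\delta/2,\delta/2]\mid\dist(x,Y)\leq2t\}$.
  Therefore
  \[
  \cov(Z,3t)\leq\mu(t)+|X_t|/t.
  \]
  Both terms are integrable at $t=0$ by \eqref{eq:jensen}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Taylor series at an intersection point\label{sec:taylor}}

In this section $J$ is defined near $0\in\C^n$, with $J(0)=i$, and
\[
u:(\C,0)\longrightarrow(\C^n,0),
\qquad
v:(\Hp,\R,0)\longrightarrow(\C^n,\R^n,0)
\]
are germs of $J$-holomorphic maps, with $u$ injective and $v$ non-constant.
Both vanish to finite order at $0$ by the similarity principle;
for $v$ see \cite[Lemma 3.5]{laz11}.
The results below are needed because $u$ may have a critical point at $0$.

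The Cauchy--Riemann equation can be written as $u_{\bar z}=A(u)u_z$,
where $A$ is a smooth real matrix with $A(0)=0$.
A {\bf formal solution} is a power series in $z,\bar z$ without constant term
that solves this equation.
Its {\bf holomorphic part} is the sum of the terms that do not contain $\bar z$.
The equation expresses the coefficient of $z^p\bar z^{p'}$, $p'\geq1$,
through coefficients of degree less than $p+p'$, and it is conformally invariant.
This gives the following two facts.
\begin{itemize}
\item[(F1)]
  Every series $P(z)$ with $P(0)=0$ is the holomorphic part of a unique formal solution.
  If two holomorphic parts differ by $\alpha z^q+O(z^{q+1})$,
  the solutions differ by $\alpha z^q+O(|z|^{q+1})$.
\item[(F2)]
  If $\hat\varphi$ is a formal series in $z$ alone with $\hat\varphi(0)=0$,
  then the solution with holomorphic part $P\circ\hat\varphi$
  is the composition of the solution for $P$ with $\hat\varphi$.
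\end{itemize}
Let $\hat u,\hat v$ be the Taylor series of $u,v$, and let $P,Q$ be their holomorphic parts.
By (F1),
\[
u(z)=az^k+O(|z|^{k+1}),
\qquad
v(\zeta)=b\zeta^m+O(|\zeta|^{m+1})
\]
with $k,m\geq1$, $a\in\C^n\setminus\{0\}$ and $b\in\R^n\setminus\{0\}$.
If $a$ and $b$ are linearly independent over $\C$,
then $(0,0)$ is an isolated solution of $u(z)=v(\zeta)$.
Otherwise a real linear change of coordinates makes both of them
multiples of the first basis vector $e_1$.
We assume this for the rest of the section.

Extend $v$ smoothly to a neighbourhood of $0$ in $\C$.
By Borel's lemma we can reparametrise $u$ and $v$ by smooth diffeomorphisms
whose Taylor series do not involve $\bar z$, in such a way that
\begin{equation}
  \label{eq:normal}
  P_1(z)=z^k,\qquad Q_1(\zeta)=\zeta^m.
\end{equation}
The Taylor series remain formal solutions by (F2).
We use \eqref{eq:normal} in the three proofs below.
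The statements of Lemmas \ref{lem:factor} and \ref{lem:line}
are invariant under such reparametrisations.

\begin{lem}
  \label{lem:gcd}
  The exponents occurring in $P$ have greatest common divisor $1$.
\end{lem}

\begin{proof}
  By the theorem of Micallef and White (\cite{mw95}, \cite[Theorem E.1.1]{ms04})
  the germ $u$ is a polynomial map in suitable $C^1$-charts of source and target.
  As $u$ is injective, the \L ojasiewicz inequality gives
  $|u(z)-u(z')|\geq c|z-z'|^p$ near $0$ for some $c,p>0$.
  If all exponents were divisible by $d>1$, then by (F1) and (F2)
  the difference $u(e^{2\pi i/d}z)-u(z)$ would vanish to infinite order.
  This contradicts the inequality.
\end{proof}

\begin{lem}
  \label{lem:factor}
  Suppose that $u(z_{\nu})=v(\zeta_{\nu})$ for sequences of non-zero points
  $z_{\nu},\zeta_{\nu}\ra0$.
  Then $\ell:=m/k$ is an integer and $\hat v=\hat u\circ\hat\varphi$
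  for a formal series $\hat\varphi(\zeta)=c\zeta^{\ell}+O(\zeta^{\ell+1})$ in $\zeta$ alone,
  where $c\neq0$ is a limit point of $z_{\nu}/\zeta_{\nu}^{\ell}$.
\end{lem}

\begin{proof}
  We have $z_{\nu}^k/\zeta_{\nu}^m\ra1$.
  Choose $y_{\nu}$ with $y_{\nu}^k=\zeta_{\nu}$.
  After passing to a subsequence we can write $z_{\nu}=cx_{\nu}^m$
  with $c^k=1$ and $x_{\nu}/y_{\nu}\ra1$.
  Put $U(x):=u(cx^m)$ and $V(x):=v(x^k)$, so that $U(x_{\nu})=V(y_{\nu})$.
  The holomorphic parts of $U$ and $V$ both have first component $x^{km}$.

  Suppose that these holomorphic parts are different.
  By (F1) we have $V-U=\alpha x^q+O(|x|^{q+1})$ with $\alpha\neq0$ and $\alpha_1=0$.
  Hence
  \[
  U(x_{\nu})-U(y_{\nu})=y_{\nu}^q\big(\alpha+o(1)\big).
  \]
  Integrating $dU(x)=km\,x^{km-1}e_1+O(|x|^{km})$ from $y_{\nu}$ to $x_{\nu}$ gives instead
  \[
  U(x_{\nu})-U(y_{\nu})=km\,y_{\nu}^{km-1}(x_{\nu}-y_{\nu})\big(e_1+o(1)\big).
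  \]
  This is impossible, since $\alpha$ and $e_1$ are independent over $\C$.

  Thus $P(cx^m)=Q(x^k)$.
  So $k$ divides $mq$ for every exponent $q$ of $P$,
  and $k$ divides $m$ by Lemma \ref{lem:gcd}.
  It follows that $Q(\zeta)=P(c\zeta^{\ell})$,
  and $\hat v(\zeta)=\hat u(c\zeta^{\ell})$ by (F1) and (F2).
  Finally, $z_{\nu}/\zeta_{\nu}^{\ell}=c(x_{\nu}/y_{\nu})^m\ra c$.
\end{proof}

We call $c\in\C\setminus\{0\}$ a {\bf real direction} of $u$
if there is a formal series $\hat\varphi(x)=cx^{\ell}+O(x^{\ell+1})$, $\ell\geq1$,
such that $\hat u(\hat\varphi(x))$, as a series in a real variable $x$,
has coefficients in $\R^n$.
The number $c$ in Lemma \ref{lem:factor} is a real direction,
because $v$ maps $\R$ to $\R^n$.

\begin{lem}
  \label{lem:line}
  All real directions of $u$ lie on one real line in $\C$.
\end{lem}

\begin{proof}
  Let $c,c'$ be real directions.
  Then $c^k$ and $c'^k$ are real.
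  The integers $j$ with $(c'/c)^j\in\R$ are the multiples of some divisor $d\geq1$ of $k$.
  Suppose that $d>1$.
  By Lemma \ref{lem:gcd} there is a least exponent $q$ of $P$ that is not divisible by $d$.
  Then $q>k$, and the corresponding coefficient $\alpha\neq0$ has $\alpha_1=0$.
  By (F1), (F2) and Borel's lemma,
  \[
  u(z)=u_0(z^d)+\alpha z^q+O(|z|^{q+1})
  \]
  for a smooth map $u_0(w)=w^{\kappa}e_1+O(|w|^{\kappa+1})$, where $\kappa:=k/d$.
  The $\R^n$-valued function
  \[
  F(r,\theta):=r^{-\kappa}\im u_0(re^{i\theta})
  \]
  is smooth across $r=0$, and $F_1(0,\theta)=\sin\kappa\theta$.

  Let $\varphi$ be a smooth curve whose Taylor series is the series $\hat\varphi$ belonging to $c$.
  For $x>0$ write $\varphi(x)^d=r(x)e^{i\theta(x)}$, where
  $r(x)=|c|^dx^{\ell d}(1+O(x))$ and $\theta(x)\ra\theta_0:=\arg c^d$.
  Since $\im u(\varphi(x))$ vanishes to infinite order,
  \[
  F\big(r(x),\theta(x)\big)=\beta x^p+O(x^{p+1}),
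  \qquad
  p:=\ell(q-k),\quad\beta:=-|c|^{-k}\im(\alpha c^q).
  \]
  The function $F_1(0,\,\cdot\,)$ has a simple zero at $\theta_0$.
  So near $(0,\theta_0)$ the zero set of $F_1$ is a smooth graph $\theta=\vartheta(r)$.
  From $\beta_1=0$ we obtain $\theta(x)-\vartheta(r(x))=O(x^{p+1})$, and therefore
  \[
  F\big(r(x),\vartheta(r(x))\big)=\beta x^p+O(x^{p+1}).
  \]
  If $\beta\neq0$, the smooth function $r\mapsto F(r,\vartheta(r))$
  would vanish to the non-integral order $(q-k)/d$.
  Hence $\alpha c^q\in\R^n$.
  The same argument shows that $\alpha c'^q\in\R^n$.
  So $(c'/c)^q$ is real and $d$ divides $q$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Mixed intersections\label{sec:mixed}}

Let $u:(\D,\partial\D)\ra(M,L)$ be a simple holomorphic disc and put
\[
S(u):=\big\{(z,\zeta)\in\D\times\D\;\big|\;z\neq\zeta,\ u(z)=u(\zeta)\big\}.
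\]
We use two known facts, see \cite[Proposition 2.1 and Theorem 2.4]{zeh13}.
\begin{itemize}
\item[(S1)]
  The set of critical points and all fibres of $u$ are finite \cite{laz00}.
\item[(S2)]
  The set $S(u)\cap(\D_r\times\D_r)$ is finite for every $r<1$
  (\cite{mw95}, \cite[Appendix E]{ms04}).
\end{itemize}
In particular $u$ is injective near each interior point.

\begin{prop}
  \label{prop:mixed}
  Through every $z_0\in B$ there is a smooth embedded arc $\gamma$ with the following property.
  If $\zeta_0\in\partial\D$ and $u(\zeta_0)=u(z_0)$,
  then $(z_0,\zeta_0)$ has a compact neighbourhood $S_0$ in $S(u)$ that is thin and satisfies
  \[
  \sum_{(z,\zeta)\in S_0}\dist(z,\gamma)<\infty.
  \]
\end{prop}

\begin{proof}
  We need only consider those $\zeta_0$ for which $(z_0,\zeta_0)$ is not isolated in $S(u)$,
  and we may assume that there is one.
  Choose a chart at $u(z_0)$ in which $L=\R^n$ and $J(0)=i$.
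  In conformal coordinates centred at $z_0$ and $\zeta_0$
  we obtain germs $u$ and $v$ as in Section \ref{sec:taylor}.
  We fix the chart, for all such $\zeta_0$ at once, so that $a=a_1e_1$.
  Then $b=b_1e_1$, and $m=k\ell$ by Lemma \ref{lem:factor}.

  The implicit function theorem, applied to $r^{-k}\im u_1(re^{i\theta})$,
  shows that near $0$ the set $\{\im u_1=0\}$ consists of $k$ smooth arcs
  with distinct tangent lines.
  Let $\gamma$ be the one that is tangent to the line of Lemma \ref{lem:line}.
  It does not depend on $\zeta_0$.

  We first solve the equation $u_1(z)=v_1(\zeta)$.
  For each of the $k$ numbers $c$ with $c^k=b_1/a_1$ put
  \[
  \chi(z):=z\left(\frac{u_1(z)}{a_1z^k}\right)^{1/k},
  \qquad
  \psi_c(\zeta):=c\zeta^{\ell}\left(\frac{v_1(\zeta)}{b_1\zeta^m}\right)^{1/k}.
  \]
  The expressions in brackets tend to $1$ at the origin
  and have bounded derivatives away from it.
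  So $\chi$ and $\psi_c$ are of class $C^1$, and $d\chi(0)$ is the identity.
  Therefore
  \[
  \varphi_c:=\chi^{-1}\circ\psi_c=c\zeta^{\ell}+O(|\zeta|^{\ell+1})
  \]
  is of class $C^1$ on a small half-disc.
  Near $(0,0)$ we have $u_1(z)=v_1(\zeta)$ if and only if $z=\varphi_c(\zeta)$ for some $c$.
  Hence the solutions of $u(z)=v(\zeta)$ are the pairs $(\varphi_c(\zeta),\zeta)$,
  where $\zeta$ lies in the zero set $Z_c$ of
  \[
  V:=v-u\circ\varphi_c.
  \]
  This map takes values in $W:=\{0\}\times\C^{n-1}$.

  Next we derive an equation for $V$.
  For $z\neq0$ the tangent plane $T_z:=du(z)(\C)$ is the image of the real linear map
  \[
  \xi\longmapsto du(z)\Big(\frac{\xi}{ka_1z^{k-1}}\Big)=\xi e_1+E(z)\xi.
  \]
  By Taylor's theorem $E=O(|z|)$ and $dE=O(1)$.
  So, with $T_0:=\C e_1$, the plane $T_z$ depends on $z$ in a Lipschitz manner.
  The same holds for the projection $\pi_z:\C^n\ra W$ along $T_z$.
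  Since $T_z$ is invariant under $J(u(z))$,
  there is a Lipschitz family of complex structures $I_z$ on $W$
  with $\pi_zJ(u(z))=I_z\pi_z$.
  Writing $\varphi=\varphi_c$ and $J'=J(u\circ\varphi)$, we compute
  \[
  V_s+J'V_t=\big(J'-J(v)\big)v_t-du(\varphi)(\varphi_s+i\varphi_t).
  \]
  The last term is annihilated by $\pi_{\varphi}$, and $|J'-J(v)|\leq C|V|$.
  Thus
  \[
  |V_s+I_{\varphi}V_t|\leq C'|V|.
  \]
  If $V$ vanished identically near $0$, the set $N(u)$ would have interior points.
  So Lemma \ref{lem:linear} applies, and on a smaller half-disc
  $Z_c$ is thin with $\sum_{Z_c}\im\zeta<\infty$.
  As the $\varphi_c$ are Lipschitz, $S(u)$ is thin near $(z_0,\zeta_0)$.

  For the sum we may ignore those $c$ for which $0$ is isolated in $Z_c$.
  For any other $c$, Lemma \ref{lem:factor} shows that $c$ is a real direction of $u$.
  For real $x$ the point $\varphi_c(x)=cx^{\ell}+O(x^{\ell+1})$ lies in $\{\im u_1=0\}$,
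  and hence on $\gamma$ if $x$ is small.
  Consequently
  \[
  \dist(\varphi_c(\zeta),\gamma)\leq|\varphi_c(\zeta)-\varphi_c(\re\zeta)|\leq C\im\zeta,
  \]
  which is summable over $Z_c$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:germs} (part I)}]
  Let $z_0\in B$.
  By compactness of $\D$, if $(z,\zeta)\in S(u)$ and $z$ is close to $z_0$,
  then $\zeta$ is close to the finite set $u^{-1}(u(z_0))$.
  By (S2) the interior points of this fibre account for only finitely many such pairs.
  So near $z_0$ the set $N(u)$ is the union of a finite set
  and the projections of finitely many sets $S_0$ from Proposition \ref{prop:mixed}.
  It is therefore thin near $z_0$, and the distances of its points from $\gamma$ are summable.
  Both properties are preserved by diffeomorphisms.
  By Lemma \ref{lem:thin}, (i) implies (ii).
\end{proof}

\begin{cor}
  \label{cor:thin}
  Every compact subset of $N(u)\cap B$ is thin.
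  In particular $N(u)\cap B$ has length zero.
  \qed
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The annulus property\label{sec:annulus}}

One half of Theorem \ref{thm:radii}(i) is now immediate.
For the other half we let the boundary of a disc pass through its interior
along a translate of a boundary arc.

\begin{proof}[{\bf Proof of Theorem \ref{thm:radii}(i)}]
  The set $R(u,z_0)\cap[0,\rho]$ is a Lipschitz image of a compact subset of $N(u)\cap B$.
  By Corollary \ref{cor:thin} and Lemma \ref{lem:thin} it is a Beurling--Carleson set.

  Conversely, let $R\subset[0,1)$ be a Beurling--Carleson set.
  The map $\zeta\mapsto|\zeta-1|$ is bi-Lipschitz from the arc
  $\Gamma:=\{e^{i\theta}\mid0\leq\theta\leq\pi/3\}$ onto $[0,1]$.
  So the preimage $E\subset\Gamma$ of $R$ is thin.
  Choose a smoothly bounded Jordan domain in $\{|z|>1,\ \re z>0\}$
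  whose boundary contains $\Gamma$ and whose closure is a compact subset of $\{\re z>0\}$.
  Let $\Omega$ be its complement in $\C P^1$.
  Theorem \ref{thm:tw} gives a function $h_0$ on $\Omega$ with zero set $E$.
  It is bounded on $\{\re z\leq0\}$, together with each of its derivatives.
  Put $h(z):=e^{\lambda z}h_0(z)$, where $\lambda>0$ is chosen such that $h(1)+h(0)\neq0$.
  The series
  \[
  g(z):=\sum_{j\geq0}h(z-j)
  \]
  converges in $C^{\infty}(\D)$, and $g(z)-g(z-1)=h(z)$.
  Consider the holomorphic immersion
  \[
  u:\D\longrightarrow\C^2,\qquad u(z):=\big(e^{2\pi iz},g(z)\big).
  \]
  Two points with the same image differ by an integer.
  The pair $(1,-1)$ is excluded by the choice of $\lambda$.
  So the double points are exactly the pairs $(\zeta,\zeta-1)$ with $\zeta\in E$.
  Thus $N(u)=E\cup(E-1)$ with $E-1\subset B$.
  The disc is simple, and $R(u,0)\cap[0,1)=R$.

  The boundary curve $u|_{\partial\D}$ is embedded.
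  It is isotropic with trivial symplectic normal bundle,
  so it has a neighbourhood symplectomorphic to a neighbourhood of $S^1\times\{0\}$
  in $T^*S^1\times\C$.
  The product of $S^1$ with a small circle through $0\in\C$
  is a Lagrangian torus containing the curve.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Prescribing the non-injective set\label{sec:real}}

To obtain double points on both sides of $\gamma$ we use two half-discs,
whose boundaries must lie on the same totally real submanifold.
We arrange this by symmetry, and afterwards remove the superfluous double points.
A bar over a subset of $\C$ denotes complex conjugation.

\begin{prop}
  \label{prop:sym}
  Let $K\subset\D_{1/4}$ be thin with $\sum_{z\in K}|\im z|<\infty$.
  There exist a smoothly bounded compact convex domain $\Omega\supset\D$,
  a totally real surface $L_0\subset\C^2$, and a simple holomorphic immersion
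  \[
  u^0:(\Omega,\partial\Omega)\longrightarrow(\C^2,L_0),
  \qquad
  u^0(z)=\big(e^{2\pi z},g(z)\big),
  \]
  such that $N(u^0)\cap\D_{1/2}=K\cup\bar K$.
  No two points of $\D_{1/2}$ have the same image.
\end{prop}

\begin{proof}
  By Theorem \ref{thm:tw} the set $Z:=(K\cup\bar K)\cap\Hp$ is the zero set of a function $h$
  that is smooth on $\Hp\cup\{\infty\}$ and holomorphic in the interior.
  Let $z^*:=\bar z+i$ be the reflection of the strip $0\leq\im z\leq1$, and define on this strip
  \[
  F(z):=\exp\big(-(z-i/2)^2+\lambda(z-i/2)\big)\,h(z)\,\overline{h(z^*)}.
  \]
  Here $\lambda\in\R$ is chosen such that $\re F(\pm1)\neq0$.
  This is possible because $\lambda$ rotates $F(\pm1)\neq0$ through the angle $-\lambda/2$.
  The function $F$ is holomorphic in the interior, has zero set $Z\cup Z^*$,
  and satisfies $F(z^*)=\overline{F(z)}$.
  It decays rapidly together with all its derivatives.
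  Hence $F(z)=\int_{\R}f(\xi)e^{i\xi z}d\xi$,
  where both $f(\xi)$ and $e^{-\xi}f(\xi)$ are Schwartz functions.
  It follows that
  \[
  g(z):=\int_{\R}f(\xi)\,\frac{e^{i\xi z}-1}{e^{\xi}-1}\,d\xi
  \]
  is smooth on $|\im z|\leq1$ and holomorphic in the interior.
  For $0\leq\im z\leq1$ and $x\in\R$ we have
  \begin{equation}
    \label{eq:jumps}
    g(z-i)-g(z)=F(z),
    \qquad
    g(x-i)-g(x+i)=2\re F(x).
  \end{equation}

  Choose $\Omega$ in the strip $|\im z|\leq1$ such that it meets the lines $\im z=\pm1$
  exactly in the segments $|\re z|\leq1$.
  By \eqref{eq:jumps} the double points of $u^0$ are the pairs
  \[
  (z,z-i)\ \text{ with }z\in Z\cup Z^*,
  \qquad
  (x+i,x-i)\ \text{ with }|x|<1,\ \re F(x)=0.
  \]
  So $N(u^0)$ has area zero and meets $\D_{1/2}$ in $Z\cup\bar Z=K\cup\bar K$.

  The map $(\zeta,y)\mapsto u^0(\zeta)+(0,y)$ is a totally real immersion
  of $\partial\Omega\times\R$.
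  Restrict it to $|y|\leq\varepsilon$.
  For small $\varepsilon$ all its double points are close to those of $u^0|_{\partial\Omega}$,
  which are the pairs of the second kind above.
  There, by \eqref{eq:jumps}, both sheets lie in the single surface
  \[
  \big\{(e^{2\pi x},w)\;\big|\;-1<x<1,\ \im w=\im g(x+i)\big\}.
  \]
  So the image $L_0$ of $\partial\Omega\times(-\varepsilon,\varepsilon)$
  is an embedded totally real surface.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:germs} (part II)}]
  Assume (ii).
  After applying a diffeomorphism and shrinking $K$,
  we can assume that $\gamma$ is the real axis
  and, by Lemma \ref{lem:thin}, that $K$ is as in Proposition \ref{prop:sym}.
  The points $z_1,z_2,\ldots$ of $\bar K\setminus K$ are not real,
  so they are isolated in $N(u^0)$.
  Choose pairwise disjoint closed discs $\Delta_j\subset\D_{1/2}$, centred at the $z_j$,
  with $\Delta_j\cap N(u^0)=\{z_j\}$.
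  Let $\beta_j$ be a smooth function supported in $\Delta_j$ and equal to $1$ near $z_j$.
  The support of $\partial_{\bar z}\beta_j$ is a compact set of interior injective points of $u^0$.
  Hence there is $a_j\in C^{\infty}_c(\C^2,\C)$ with
  \[
  \partial_{\bar z}\beta_j=(a_j\circ u^0)\,\overline{2\pi e^{2\pi z}}
  \quad\text{on }\Omega.
  \]
  Choose $\varepsilon_j>0$ so small that $\beta:=\sum\varepsilon_j\beta_j$ and
  $a:=\sum\varepsilon_ja_j$ converge in $C^{\infty}$.

  Let $J$ be the almost complex structure on $\C^3$ whose $(1,0)$-forms are spanned by
  \[
  dw_1,\qquad dw_2,\qquad dw_3-a(w_1,w_2)\,d\bar w_1.
  \]
  Then $u:=(u^0,\beta)$ is a $J$-holomorphic immersion with boundary on $L:=L_0\times\R$.
  The submanifold $L$ is totally real, because the projection to $\C^2$ is holomorphic
  and $J$ is standard on its fibres.
  We have $N(u)\subset N(u^0)$, so $u$ is simple.
  The function $\beta$ vanishes on $K$ and outside $\D_{1/2}$, and $\beta(z_j)\neq0$.
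  Therefore $N(u)\cap\D_{1/2}=K$.
  Composing $u$ with a Riemann map $\D\ra\Omega$ gives the required disc.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The half-annulus property\label{sec:half}}

At a boundary point two half-discs can meet from opposite sides.
Unique continuation puts no restriction on their intersection,
and this is why the exceptional radii can now have positive measure.

\begin{proof}[{\bf Proof of Theorem \ref{thm:radii}(ii)}]
  Let $u$ be simple and not self-matching.
  Then $N(u)\cap\partial\D$ is nowhere dense in $\partial\D$.
  This is \cite[Corollary 9.5]{zeh13}, and it also follows quickly from what we have proved.
  By Proposition \ref{prop:mixed} the set $\partial\D\cap u^{-1}(u(B))$
  is a countable union of thin sets.
  Apart from a finite set, the rest of $N(u)\cap\partial\D$ is covered by countably many
  closed sets $I\cap u^{-1}(u(I'))$,
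  where $I,I'$ are disjoint closed boundary arcs on which $u$ is an embedding.
  None of these sets contains an arc, since $u$ is not self-matching.
  So the claim follows from Baire's theorem.

  The function $|z-z_0|$ is a homeomorphism onto $[0,2]$
  on each of the two half-circles from $z_0$ to $-z_0$.
  It therefore maps $N(u)\cap\partial\D$ to a closed nowhere dense set.
  By Corollary \ref{cor:thin} it maps $N(u)\cap B$ to a null set.
  Hence the compact set $R(u,z_0)$ contains no interval.

  Conversely, let $R\subset[0,2]$ be closed and nowhere dense.
  Choose a smooth function $q:\R\ra\R$ with zero set $\{2-r^2\mid r\in R\}$.
  Let $g$ be the function, smooth on $\D$ and holomorphic on $B$, with $g(0)=0$ and
  \[
  \re g(e^{i\theta})=q(2\cos\theta)\sin\theta.
  \]
  The real part is odd in $\theta$, so the imaginary part is even.
  By Whitney's theorem on even functions \cite{whi43},
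  we have $\im g(e^{i\theta})=H(2\cos\theta)$ for some $H\in C^{\infty}_c(\R)$.
  The holomorphic disc
  \[
  u:\D\longrightarrow\C P^1\times\C,\qquad u(z):=\big(z+1/z,\,g(z)\big),
  \]
  has its boundary on the totally real cylinder
  $\{(x,w)\in\R P^1\times\C\mid\im w=H(x)\}$.
  Its first component maps $B$ biholomorphically onto the complement of $[-2,2]$,
  and it maps $e^{i\theta}$ to $2\cos\theta=2-|e^{i\theta}-1|^2$.
  For $0<\theta<\pi$ we have $u(e^{i\theta})=u(e^{-i\theta})$
  if and only if $q(2\cos\theta)=0$.
  The only possible critical points are $\pm1$,
  and $\pm1$ is critical if and only if $q(\pm2)=0$.
  Consequently
  \[
  N(u)=\big\{\zeta\in\partial\D\;\big|\;|\zeta-1|\in R\big\}.
  \]
  So $u$ is simple and not self-matching, and $R(u,1)=R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Rectifiable boundaries\label{sec:rect}}

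From now on there is no boundary condition.
The main step towards Theorem \ref{thm:rect} is the following result,
which for holomorphic maps to $\C^n$ is the classical theorem of F.\ and M.\ Riesz.

\begin{thm}
  \label{thm:riesz}
  Let $u:\D\ra M$ be continuous and $J$-holomorphic on $B$.
  If $u|_{\partial\D}$ is rectifiable, then it is absolutely continuous.
\end{thm}

In the theory of the Hardy space $H^1$ one uses that $|f|^{1/2}$ is subharmonic
for holomorphic $f$.
Our substitute is a weighted version for the difference of two $J$-holomorphic maps.
Weights of a similar kind were used by J\"ager and Kaul \cite{jk79} for harmonic maps
and by Rosay \cite{ros10} in almost complex pluripotential theory.

\begin{lem}
  \label{lem:subh}
  Let $J$ be defined near $0\in\C^n$, with $J(0)=i$.
  There exist $\Lambda,\eta>0$ with the following property.
  If $v,w$ are $J$-holomorphic maps on an open subset of $\C$ with $|v|,|w|<\eta$,
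  then $\Delta|v|^2\geq|dv|^2$, and
  \[
  \exp\big(\Lambda(|v|^2+|w|^2)\big)\,|v-w|^{1/2}
  \]
  is subharmonic.
\end{lem}

\begin{proof}
  The constants $C,C_1$ below do not depend on the small number $\eta$.
  Put $V:=v-w$, $f:=|V|$, $\sigma^2:=|dv|^2+|dw|^2$ and $\rho:=|v|^2+|w|^2$.
  Differentiating $v_t=J(v)v_s$ gives
  \[
  \Delta v=\big(DJ(v)v_t\big)v_s-\big(DJ(v)v_s\big)v_t.
  \]
  For small $\eta$ we obtain $\Delta|v|^2\geq|dv|^2$, and hence
  \begin{equation}
    \label{eq:rho}
    \Delta\rho\geq\sigma^2,\qquad|\nabla\rho|\leq4\eta\sigma.
  \end{equation}
  Subtracting the equations for $v$ and $w$ gives
  \[
  |\Delta V|\leq C(\sigma|dV|+\sigma^2f),
  \qquad
  |V_t-iV_s|\leq C(\eta|dV|+\sigma f).
  \]

  We work where $f>0$.
  The vectors $V_s$ and $iV_s$ are orthogonal and of equal length.
  Thus $|\nabla f|\leq|V_s|+|V_t-iV_s|$ and $\sqrt2\,|V_s|\leq|dV|+|V_t-iV_s|$.
  For small $\eta$ it follows that
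  \[
  2|\nabla f|^2\leq\tfrac76|dV|^2+C\sigma^2f^2,
  \qquad
  \langle V,\Delta V\rangle\geq-\tfrac1{16}|dV|^2-C\sigma^2f^2.
  \]
  Put $g:=f^{1/2}$ and $X:=|dV|/f$.
  Then $|\nabla g|\leq gX/2$ and
  \[
  \frac{\Delta g}{g}
  =\frac{|dV|^2-\frac32|\nabla f|^2+\langle V,\Delta V\rangle}{2f^2}
  \geq\frac{X^2}{32}-C_1\sigma^2.
  \]
  Together with \eqref{eq:rho} this yields
  \[
  \frac{\Delta(e^{\Lambda\rho}g)}{e^{\Lambda\rho}g}
  \geq\frac{X^2}{32}-4\Lambda\eta\sigma X+(\Lambda-C_1)\sigma^2
  \geq(\Lambda-C_1-128\Lambda^2\eta^2)\sigma^2.
  \]
  Take $\Lambda:=C_1+1$ and $\eta$ so small that $128\Lambda^2\eta^2\leq1$.
  Then $e^{\Lambda\rho}g$ is continuous, non-negative,
  and subharmonic where it is positive.
  So it is subharmonic.
\end{proof}

\begin{proof}[{\it Proof of Theorem \ref{thm:riesz}}]
  The claim is local.
  In suitable coordinates we have a continuous map $v$ on $\D_4^+$ with $|v|<\eta$,
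  which is $J$-holomorphic in the interior and of bounded variation on $[-4,4]$.
  For $0<h<1$ the function
  \[
  g_h(z):=\exp\big(\Lambda(|v(z+h)|^2+|v(z)|^2)\big)
  \left|\frac{v(z+h)-v(z)}{h}\right|^{1/2}
  \]
  is subharmonic by Lemma \ref{lem:subh}.
  As $h\ra0$ it converges, locally uniformly in the interior,
  to $g_0:=e^{2\Lambda|v|^2}|v_s|^{1/2}$.
  So $g_0$ is subharmonic as well.

  Let $z\in\D_2^+$ with $y:=\im z>0$.
  Integrating $|dv|^2\leq\Delta|v|^2$ against a cut-off function
  bounds the integral of $|dv|^2$ over the disc of radius $y/2$ about $z$,
  uniformly in $z$.
  The mean value inequality for $g_0$ and H\"older's inequality then give
  $|v_s(z)|\leq C/y$.
  Hence $g_h\leq C(\im z)^{-1/2}$ on the upper unit half-circle $\Gamma$,
  so the $g_h$ are bounded in $L^1(\Gamma)$.
  They are also bounded in $L^2[-1,1]$, because
  \[
  \int_{-1}^1\frac{|v(x+h)-v(x)|}{h}\,dx
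  \]
  is at most the total variation of $v$ on $[-4,4]$.

  Let $G_h$ be the restriction of $g_h$ to $[-1,1]$, extended by zero to $\R$.
  By the maximum principle, $g_h$ is bounded on $\D_1^+$ by the sum of two Poisson integrals:
  that of $G_h$ in the half-plane, and that of $g_h|_{\Gamma}$, extended by zero, in the disc.
  The second is uniformly bounded on $\D_{1/2}$.
  Along a sequence $h\ra0$ the $G_h$ converge weakly to some $G\in L^2(\R)$.
  Writing $p_y$ for the Poisson kernel of the half-plane,
  we obtain for $|x+iy|\leq1/2$ and $y>0$
  \[
  |v_s(x+iy)|^{1/2}\leq(p_y*G)(x)+C\leq MG(x)+C,
  \]
  where $MG\in L^2(\R)$ is the Hardy--Littlewood maximal function of $G$.
  Integrating in $x$ and letting $y\ra0$ gives
  \[
  |v(x_2)-v(x_1)|\leq\int_{x_1}^{x_2}(MG+C)^2\,dx
  \qquad\text{for }-\tfrac14\leq x_1<x_2\leq\tfrac14.
  \]
  The integrand is integrable, so $v$ is absolutely continuous on $[-\frac14,\frac14]$.
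\end{proof}

The second ingredient is a special case of \cite[Theorem 3.1]{ir11}.

\begin{thm}[Ivashkovich--Rosay]
  \label{thm:ir}
  Let $\Sigma$ be an embedded $J$-holomorphic curve
  that is closed as a subset of a smooth almost complex manifold $(X,J)$.
  Let $v:\D\ra X$ be continuous and $J$-holomorphic on $B$.
  If $v$ maps a subset of $\partial\D$ of positive length into $\Sigma$,
  then $v(B)\subset\Sigma$.
\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:rect} (part I)}]
  The injective points form an open subset of $B$,
  since $\D$ is compact and $u$ is injective near each immersed point.
  If (iii) holds, then almost every small circle about a given interior point
  consists of injective points, and so does a round annulus about that circle.
  Thus (iii) implies (ii), and (ii) clearly implies (i).

  Let $u$ be simple.
  Its critical points in $B$ are isolated.
  Fact (S2) concerns only the interior and holds without a boundary condition.
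  So it suffices to show that $U\cap u^{-1}(u(\partial\D))$ has length zero
  whenever $U$ is an open disc with closure in $B$ on whose closure $u$ is an embedding.

  The curve $\Sigma:=u(U)$ is closed in $X:=M\setminus u(\partial U)$.
  Put $E:=\partial\D\cap u^{-1}(\Sigma)$.
  Every point of $E$ has a neighbourhood $\Omega$ in $\D$
  that is a smoothly bounded closed Jordan domain,
  is disjoint from $U$, and is mapped into $X$.
  Suppose that $E\cap\Omega$ has positive length.
  Applying Theorem \ref{thm:ir} to the composition of $u$ with a Riemann map $\D\ra\Omega$,
  we find that $u$ maps the interior of $\Omega$ into $u(U)$.
  This contradicts simplicity.
  So $E$ has length zero.
  By Theorem \ref{thm:riesz} the set $u(E)$ has length zero as well.
  Since the inverse of $u|_U$ is Lipschitz,
  the same holds for $U\cap u^{-1}(u(E))=U\cap u^{-1}(u(\partial\D))$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

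\section{H\"older continuous discs\label{sec:hoelder}}

A H\"older map can send a thin set onto a segment.
To turn this into a counterexample we use the interpolation theorem of Dyn'kin \cite{dyn79}.
A closed set $E\subset\partial\D$ is {\bf porous} if there is $c>0$
such that every arc $I$ contains a point at distance at least $c|I|$ from $E$.
The theorem says that for porous $E$ and $0<\alpha<1$,
every $\alpha$-H\"older function on $E$
extends to a function in $C^{\alpha}(\D)$ that is holomorphic on $B$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:rect} (part II)}]
  We may assume that $1/2<\alpha<1$.
  Let $E\subset\partial\D$ be the image under $x\mapsto e^{ix}$
  of the symmetric Cantor set in $[0,1]$ with ratio $2^{-1/\alpha}$.
  This set is porous and thin,
  and the Cantor function $\kappa:E\ra[0,1]$ is surjective and $\alpha$-H\"older.
  Let $\psi$ be a holomorphic $C^{\alpha}$-extension of $\zeta\mapsto\bar\zeta\kappa(\zeta)$,
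  and put $\varphi(z):=\varepsilon z\psi(z)$.
  For small $\varepsilon>0$ we have
  \[
  |\varphi(z)|\leq|z|/2\ \text{ on }\D,
  \qquad
  \varphi(E)=[0,\varepsilon].
  \]
  By Theorem \ref{thm:tw} there is a function $h$, smooth on $\D$ and holomorphic on $B$,
  with zero set $E$.

  Let $\mathcal P$ be the Banach space of bounded holomorphic functions on $\{|z|<2\}$.
  For $p\in\mathcal P$ put
  \[
  H_p(z):=z\,h(z)\,p(z),
  \qquad
  f_p:=\sum_{j\geq0}H_p\circ\varphi^{j},
  \]
  where $\varphi^j$ is the $j$-th iterate.
  For $j\geq1$ the function $H_p\circ\varphi^{j-1}$ is bounded by $C2^{-j}\|p\|$ on $\D$.
  By Cauchy's estimate its derivative satisfies a bound of the same form
  on $\D_{1/2}\supset\varphi(\D)$.
  So the series converges in $C^{\alpha}(\D)$.
  Since $f_p-f_p\circ\varphi=H_p$, we have
  \begin{equation}
    \label{eq:glue}
    f_p=f_p\circ\varphi\quad\text{on }E.
  \end{equation}

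  For distinct $z,w\in B$ the continuous linear functional $p\mapsto f_p(z)-f_p(w)$ is non-zero.
  Indeed, suppose that $|z|\geq|w|$.
  By Runge's theorem there are polynomials $p_{\nu}$
  that tend to $1$ at $z$ and uniformly to $0$ on $\{w\}\cup\D_{|z|/2}$.
  Then $f_{p_{\nu}}(z)-f_{p_{\nu}}(w)\ra zh(z)\neq0$.

  In particular we can choose $p$ such that $f_p$ is not constant.
  The analytic curve $\{f_p(z)=f_p(w)\}$ in $B\times B$
  has at most countably many irreducible components.
  On each component other than the diagonal choose a point $(z,w)$ with $z\neq w$.
  By Baire's theorem there is $p'\in\mathcal P$
  with $f_{p'}(z)\neq f_{p'}(w)$ for all the chosen points.
  Then
  \[
  u:=(f_p,f_{p'})\in C^{\alpha}(\D,\C^2)
  \]
  has at most countably many double points in $B\times B$
  and at most countably many critical points in $B$.
  The set $u(\partial\D)$ has Hausdorff dimension at most $1/\alpha<2$,
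  so its preimage in $B$ has area zero.
  Therefore almost every point of $B$ is injective, and $u$ is simple.

  By \eqref{eq:glue} no point of the segment $[0,\varepsilon]$ is injective.
  Every annulus in $\{0<|z|<\varepsilon\}$ that winds once around $0$ meets this segment.
  So $u$ does not have the annulus property.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
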